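\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exthm}[thm]{Example-Theorem}

\begin{document}

\title[Fixed parts of pluricanonical systems]{On the fixed part of pluricanonical systems for toric complete intersections}
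\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Xu, in every dimension, for minimal models of nondegenerate complete intersections in tori with full-dimensional Newton polytopes. If $X$ is such a model and is of general type, then $|mK_X|$ is birational and has no fixed part for an integer $m$ that depends only on the dimension of the torus. The Cartier index of $K_X$ is unbounded in this class. We also show that ``canonical'' cannot be replaced by ``$\epsilon$-lc'' for any $\epsilon<1$ independent of the dimension, and that the theorem of Liu and Xie on $\frac12$-lc surfaces fails for threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\Cc$.

Let $X$ be a minimal model of general type. A multiple $|mK_X|$ with $m$ depending only on $\dim X$ defines a birational map \cite{HM06,Tak06,Tsu06}. If $m$ may also depend on the Cartier index of $K_X$, then $|mK_X|$ can be made base point free \cite{Kol93}. From dimension three on, the index is unbounded, and so a uniform $|mK_X|$ must have base points. One may still hope that the base locus is small.

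\begin{ques}[Xu, see {\cite[Question 1.1]{LX22}}]\label{ques: xu}
For which klt projective varieties $X$ of a given dimension, with $K_X$ nef and big, is there a uniform $m$ such that $|mK_X|$ is birational and has no fixed part?
\end{ques}

Liu and Xie \cite{LX22} proved that such an $m$ exists for $\frac12$-lc surfaces, and that it does not exist for all klt surfaces. They asked what happens for canonical or terminal threefolds. They also constructed terminal threefolds on which any prescribed $|mK_X|$ has a base curve, so freeness in codimension one is the most that can be expected. We know of no published positive result in dimension at least three that allows unbounded index.

We treat Question \ref{ques: xu} in every dimension for nondegenerate complete intersections (Definition \ref{defn: nondegenerate}). Laurent polynomials with arbitrary prescribed Newton polytopes and general coefficients are nondegenerate. Our main theorem is the following.

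\begin{thm}\label{thm: main}
For every integer $n\geq 2$ there is a positive integer $m$ with the following property. Let $X$ be a projective variety of dimension $d\geq 1$ with canonical singularities, such that $K_X$ is nef and big. Assume that $X$ is birational to a nondegenerate complete intersection in $(\Cc^*)^n$ whose Newton polytopes are $n$-dimensional. Then:
\begin{enumerate}
\item $|mK_X|$ defines a birational map and has no fixed part.
\item The image of any prime divisor $S\subset X$ under this map has the same dimension as its image in the canonical model. In particular, $K_X^{d-1}\cdot S$ is either $0$ or at least $m^{1-d}$.
\item $mK_X$ is Cartier at the generic point of the center of every divisor over $X$ with log discrepancy $1$.
\end{enumerate}
\end{thm}

The theorem applies to the canonical model and to every terminal minimal model, and $m$ does not depend on the polytopes. For hypersurfaces, it depends only on $d$. The index is unbounded in this class, since every terminal point $\frac1r(1,-1,b)$ occurs on a double cover of a toric threefold. The proof also allows Newton polytopes of smaller dimension, provided that their Minkowski sum has nonempty Fine interior.

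The next result shows that the hypothesis on the singularities is the weakest one of the form ``$\epsilon$-lc'' that works in all dimensions. Its case $d=3$ shows that the theorem of Liu and Xie does not extend to $\frac12$-lc threefolds.

\begin{exthm}\label{exthm: intro}
For any integers $d\geq 3$ and $m_0\geq 1$, there is a projective variety $X$ of dimension $d$, birational to a nondegenerate hypersurface with full-dimensional Newton polytope, such that
\begin{enumerate}
\item $X$ is $\frac{d-2}{d-1}$-klt,
\item $K_X$ is ample and $|K_X|\neq\emptyset$, and
\item for every $1\leq m\leq m_0$, the system $|mK_X|$ has a fixed component of multiplicity greater than $m_0$.
\end{enumerate}
\end{exthm}

We do not settle Question \ref{ques: xu} for arbitrary canonical varieties. By Remark \ref{rem: index}, doing so would prove Shokurov's index conjecture for canonical singularities with a crepant divisor. That statement is a theorem of Kawakita in dimension three \cite{Kaw15}, and to our knowledge it is open in higher dimensions. Outside the klt case the index conjecture fails \cite{NS26}. Theorem \ref{thm: main}(3) confirms the statement for the singularities that occur in our class.

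The proof uses the Fine interior of a lattice polytope \cite[Appendix to \S4]{Rei87}. Its relation to minimal models of hypersurfaces is due to Ishii \cite{Ish99} and Batyrev \cite{Bat23}, and in Section \ref{sec: ci} we prove the version for complete intersections that we need. The main new ingredient is Theorem \ref{thm: fine}. The vertices of a Fine interior can have arbitrarily large denominators, but each face that corresponds to a divisor on a minimal model is affinely spanned by points of bounded denominator. The Diophantine device behind this goes back to the work of Hensley \cite{Hen83} and Lagarias--Ziegler \cite{LZ91} on volumes of lattice polytopes. Related finiteness results for toric singularities are in \cite{Bor97,Amb06}.

\section{Preliminaries}

We follow \cite{KM98} for birational geometry and \cite{CLS11} for toric varieties. A variety is $\epsilon$-klt if all its log discrepancies are greater than $\epsilon$. Throughout, $M\cong\ZZ^n$ is a lattice with dual $N$, and $T=\Spec\Cc[M]$. The character of $u\in M$ is written $x^u$. We write $D_y$ for the invariant divisor of a ray with primitive generator $y$.

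\begin{defn}[Fine interior]\label{defn: fine}
For a polytope $P\subset M_\Rr$ and $w\in N$, put $\ord_P(w)=\min_{u\in P}\pr uw$. For $\lambda>0$, put
$$F_\lambda(P)=\{u\in M_\Rr\mid \pr uw\geq\ord_P(w)+\lambda\text{ for all }w\in N\setminus\{0\}\}.$$
The \emph{Fine interior} of a lattice polytope $P$ is $F(P)=F_1(P)$. We put $F^0(P)=F(P)$, and for $w\in N\setminus\{0\}$,
$$F^w(P)=\{u\in F(P)\mid \pr uw=\ord_P(w)+1\}.$$
\end{defn}

Let $P$ be an $n$-dimensional lattice polytope, and let $\Hh$ be the union of the Hilbert bases of the maximal cones of its normal fan. Since $\ord_P$ is linear on these cones, the inequalities with $w\in\Hh$ already define $F_\lambda(P)$. Thus $F_\lambda(P)$ is a polytope, possibly empty, in the interior of $P$.

\begin{defn}\label{defn: nondegenerate}
Let $f_1,\dots,f_c\in\Cc[M]$ have Newton polytopes $P_1,\dots,P_c$, where $1\leq c<n$. For $w\in N$, let $f_i^w$ be the sum of the terms of $f_i$ whose exponents minimize $w$. The system is \emph{nondegenerate} if, for every $w\in N$ including $0$, the differentials of $f_1^w,\dots,f_c^w$ are linearly independent at all their common zeros in $T$. A \emph{nondegenerate complete intersection} is a connected component of the zero set in $T$ of such a system.
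\end{defn}

\begin{thm}[\cite{Kho77}]\label{thm: khovanskii}
A system with given Newton polytopes and general coefficients is nondegenerate. Let $Z$ be a nondegenerate complete intersection, and take a smooth projective toric variety whose fan refines the normal fan of $P=P_1+\dots+P_c$. Then the closure $\bar Z$ of $Z$ is smooth and transversal to all orbits. The residue $\omega$ along $Z$ of the form $(f_1\cdots f_c)^{-1}\,d\log x_1\wedge\dots\wedge d\log x_n$ satisfies
$$\divi_{\bar Z}(\omega)=-\sum_y(\ord_P(y)+1)D_y|_{\bar Z}.$$
\end{thm}

\begin{thm}[Flatness theorem, see \cite{KL88}]\label{thm: flatness}
There is a constant $\Phi_n$ with the following property. If $1\leq k\leq n$ and a $k$-dimensional convex body in $\Rr^k$ contains no point of $\ZZ^k$, then some nonzero integral linear function maps it onto an interval of length at most $\Phi_n$.
\end{thm}

\begin{thm}[\cite{Ber75,McM77}]\label{thm: ehrhart}
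Let $Q_1,\dots,Q_c\subset\Rr^r$ be $r$-dimensional lattice polytopes.
\begin{enumerate}
\item For $k\in\ZZ_{\geq0}^c$, the number of lattice points in $\sum k_iQ_i$ is a polynomial $E(k)$ of degree $r$. For $k\neq0$, the number of interior lattice points is $(-1)^rE(-k)$.
\item If $c=r$, then a system of Laurent polynomials supported in $Q_1,\dots,Q_r$ has at most as many isolated zeros in $(\Cc^*)^r$ as the coefficient of $k_1\cdots k_r$ in $E$, which is the normalized mixed volume.
\end{enumerate}
\end{thm}

We use Dirichlet's theorem in the following form. For real numbers $a_1,\dots,a_s$ and a positive integer $Q$, there are integers $1\leq k\leq Q^s$ and $p_i$ such that $|ka_i-p_i|<1/Q$ for all $i$.

\section{Lattice points in rational cones}

\subsection{An elementary lemma}

The following is a variant of the approximation lemma of \cite{Hen83,LZ91}.

\begin{lem}\label{lem: hensley}
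For every positive integer $s$ and every $\theta>0$, there is $\delta=\delta(s,\theta)\in(0,\frac12]$ with the following property. Let $a_1,\dots,a_s\geq0$ satisfy $a_1\geq\theta$ and $1-\delta<\sum a_i\leq1$. Then there are integers $q\geq2$ and $p_1,\dots,p_s$ such that
$$\sum p_i=q-1,\qquad 0\leq p_i\leq qa_i\ \text{ for all }i,\qquad 0<p_1<qa_1.$$
\end{lem}

\begin{proof}
Fix an integer $Q_1\geq\max\{2s,1/\theta\}$. Put $Q_{j+1}=2sQ_j^s$ and $\delta=1/Q_{s+2}$. For some $j\leq s+1$, the interval $[1/Q_{j+1},1/Q_j)$ contains no $a_i$. Put $Q=Q_j$ and $I=\{i\mid a_i\geq1/Q\}$, so that $1\in I$.

Choose integers $1\leq k\leq Q^s$ and $p_i$ with $|ka_i-p_i|<1/Q$ for $i\in I$, and put $p_i=0$ for $i\notin I$. For $i\in I$ we have $0<p_i<(k+1)a_i$. Moreover,
$$\Big|k-\sum p_i\Big|<\frac sQ+Q^s\Big(\delta+\frac{s-1}{Q_{j+1}}\Big)\leq1.$$
Thus $\sum p_i=k$, and we take $q=k+1$.
\end{proof}

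\subsection{Supporting hyperplanes at a lattice point}

\begin{thm}\label{thm: cone}
There is a positive integer $m_1=m_1(n)$ with the following property. Let $\sigma\subset N_\Rr$ be an $n$-dimensional strictly convex rational polyhedral cone, and let $v$ be a lattice point in its interior. Put $\Yy=(\sigma\cap N)\setminus\{0\}$ and
$$\Gamma=\{u\in M_\Rr\mid \pr uv=1\text{ and }\pr uy\geq1\text{ for all }y\in\Yy\}.$$
If $\Gamma\neq\emptyset$, then $\Gamma\cap\frac1{m_1}M$ has the same affine hull as $\Gamma$.
\end{thm}

In this subsection we fix $\sigma$ and $v$ with $\Gamma\neq\emptyset$. The constants $\delta_1,\dots,\delta_4$ below depend only on $n$.

The cone $C=\cone\{y-v\mid y\in\Yy\}$ is generated by $v$ and the vectors $h-v$ with $h$ in the Hilbert basis of $\sigma$, so it is polyhedral. If $u\in C^\vee$ and $\pr uv=0$, then $u$ lies in $\sigma^\vee$ and vanishes at an interior point of $\sigma$, so $u=0$. Hence $\Gamma$ is a polytope and $C^\vee=\Rr_{\geq0}\Gamma$. By duality and Carath\'eodory's theorem, every $w\in N_\Rr$ can be written as
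\begin{equation}\label{eq: expansion}
w=\alpha v+\sum_{i=1}^na_i(y_i-v),\qquad \alpha=\min_{u\in\Gamma}\pr uw,\quad a_i\geq0,\quad y_i\in\Yy.
\end{equation}

Let $U\subset N_\Rr$ be the space of vectors that are constant on $\Gamma$, and let $\ell\colon U\to\Rr$ give the constant value. Then the affine hull of $\Gamma$ is $\{u\mid u|_U=\ell\}$. Put
$$\Tt=\{y\in\Yy\cap U\mid\ell(y)=1\}.$$
This set contains $v$. It is finite, because every $u\in\Gamma$ is positive on $\sigma\setminus\{0\}$. If $w\in U$, then every $y_i$ with $a_i>0$ in \eqref{eq: expansion} lies in $\Tt$. In particular, $\Tt$ spans $U$. If $u$ is in the relative interior of $\Gamma$, then $\pr uy>1$ for all $y\in\Yy\setminus\Tt$.

\begin{lem}\label{lem: deep point}
Put $\delta_1=\delta(n,\frac1{2n})$. For every $p\in\sigma\cap U$ with $\ell(p)=1$, there are $v'\in\Tt$ and $\theta\in[\delta_1,1]$ such that $v'-\theta p\in\cone(\Tt)$.
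\end{lem}

\begin{proof}
Applying \eqref{eq: expansion} to $-p$ gives $v-\theta p\in\cone(\Tt)$ for some $\theta>0$. Among all pairs $(v',\theta)$ with $v'\in\Tt$ and $v'-\theta p\in\cone(\Tt)$, choose one with $\theta$ maximal. Write $v'=\theta p+\sum_{i=1}^na_iy_i$ with $a_i\geq0$ and $y_i\in\Tt$. Applying $\ell$ gives $\sum a_i=1-\theta$.

Suppose that $\theta<\delta_1$. The largest $a_i$ is at least $\frac1{2n}$, so Lemma \ref{lem: hensley} applies. The lattice point
$$y=qv'-\sum p_iy_i=q\theta p+\sum(qa_i-p_i)y_i$$
lies in $\sigma\cap U$ and satisfies $\ell(y)=1$. Thus $y\in\Tt$, and the pair $(y,q\theta)$ contradicts the maximality of $\theta$.
\end{proof}

\begin{lem}\label{lem: gap}
Put $\delta_2=\delta(2n+1,\frac{\delta_1}{2n+2})$. If $p\in U$ is a convex combination of elements of $\Yy\setminus\Tt$, then $\ell(p)\geq1+\delta_2$.
\end{lem}

\begin{proof}
We have $\ell(p)=1+\lambda$ with $\lambda>0$. Suppose that $\lambda<\delta_2$. By Carath\'eodory's theorem, we may assume that the convex combination has $n+1$ terms, and that the first coefficient is at least $\frac1{n+1}$. Apply Lemma \ref{lem: deep point} to $p/(1+\lambda)$. This gives $v'\in\Tt$ and an expression $v'=\sum_{i=1}^{2n+1}a_iy_i$, with $a_i\geq0$ and $y_i\in\Yy$, such that
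$$y_1\notin\Tt,\qquad a_1\geq\frac{\delta_1}{2n+2},\qquad\sum a_i=1-\frac{\theta\lambda}{1+\lambda}\in(1-\delta_2,1].$$
By Lemma \ref{lem: hensley}, the lattice point $y=qv'-\sum p_iy_i=\sum(qa_i-p_i)y_i$ lies in $\sigma$. It is nonzero because $p_1<qa_1$, so $y\in\Yy$. Let $u$ be in the relative interior of $\Gamma$. Since $p_1>0$ and $\pr u{y_1}>1$, we get $\pr uy<q-\sum p_i=1$. This contradicts $u\in\Gamma$.
\end{proof}

\begin{lem}\label{lem: sign}
There is $\delta_3\in(0,1)$ with the following property. Let $w\in N$ have an expansion \eqref{eq: expansion} in which $\sum_{y_i\notin\Tt}a_i<\delta_3$. Then $\alpha\notin(-\delta_3,0)$.
\end{lem}

\begin{proof}
Put $\gamma=\frac{\delta_1}{n+1}$, $Q=\lceil2n/\gamma\rceil$ and $\delta_3=\gamma/(4Q^n)$. Suppose that $-\delta_3<\alpha<0$, and let $I=\{i\mid y_i\in\Tt\}$. Apply Lemma \ref{lem: deep point} to the average of $v$ and the $y_i$ with $i\in I$. We obtain $v'\in\Tt$ such that
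\begin{equation}\label{eq: room}
v'-\gamma v-\gamma\sum_{i\in I}y_i\in\sigma.
\end{equation}
Choose integers $1\leq k\leq Q^n$ and $p_i$ such that $\epsilon_i=ka_i-p_i$ satisfies $|\epsilon_i|<1/Q$ for $i\in I$. Consider the lattice point
$$y=v'+kw-\sum_{i\in I}p_i(y_i-v)=v'+\kappa v+\sum_{i\in I}\epsilon_iy_i+\sum_{i\notin I}ka_iy_i,$$
where
$$\kappa=k\alpha-\sum_{i\in I}\epsilon_i-k\sum_{i\notin I}a_i>-\frac\gamma4-\frac\gamma2-\frac\gamma4=-\gamma.$$
Since also $\epsilon_i>-\gamma$, it follows from \eqref{eq: room} that $y\in\sigma$. Choose $u\in\Gamma$ with $\pr uw=\alpha$. Then $\pr uy=1+k\alpha\in(0,1)$. So $y\in\Yy$, and this contradicts $u\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
\noindent\textbf{Step 1}. We bound the denominator of the affine hull of $\Gamma$.

Write $\ell(U\cap N)=\frac1r\ZZ$ with $r$ a positive integer, and choose $w\in U\cap N$ with $\ell(w)=-\frac1r$. The expansion of $w$ involves only elements of $\Tt$, so Lemma \ref{lem: sign} gives $r\leq1/\delta_3$. Since $U\cap N$ is saturated in $N$, the function $\ell$ extends to an element of $\frac1rM$. This element lies in the affine hull of $\Gamma$.

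\medskip

\noindent\textbf{Step 2}. We bound the lattice width of $\Gamma$ from below.

Put $K=\lceil2/\delta_3\rceil$ and $\delta_4=\delta_2\delta_3/(2K)$. Let $w\in N$ map $\Gamma$ onto $[\alpha,\beta]$, where $\eta=\beta-\alpha>0$. We claim that $\eta\geq\delta_4$.

Suppose not. Adding the expansions \eqref{eq: expansion} of $w$ and $-w$ gives a relation
$$\eta v=\sum_{i=1}^{2n}a_i(y_i-v).$$
Put $a=\sum_{y_i\notin\Tt}a_i$. The relation shows that $\sum_{y_i\notin\Tt}a_iy_i$ lies in $U$, and that $\ell$ takes the value $a+\eta$ on it. By Lemma \ref{lem: gap}, $a\leq\eta/\delta_2$.

Choose integers $1\leq k\leq K$ and $j$ with $|k\alpha-j|<\delta_3/2$. We have $ka<\delta_3$ and $k\eta<\delta_3/2$. Therefore Lemma \ref{lem: sign} applies to both $kw-jv$ and $jv-kw$. Their minima on $\Gamma$ are $k\alpha-j$ and $j-k\beta$. Both exceed $-\delta_3$, so both are nonnegative. This gives $k\beta\leq j\leq k\alpha$, which contradicts $\eta>0$.

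\medskip

\noindent\textbf{Step 3}. Let $m_1$ be a multiple of $\lfloor1/\delta_3\rfloor!$ such that $m_1\delta_4>3\Phi_n$. By Step 1, the affine hull of $m_1\Gamma$ meets $M$ in an affine lattice of full rank. If $\Gamma$ is a point, we are done.

Otherwise, every nonconstant integral affine function on this affine lattice is induced by some $w\in N$, up to a constant. By Step 2, its range on $m_1\Gamma$ has length greater than $3\Phi_n$. Suppose that some nonconstant affine function $g$ on $m_1\Gamma$ vanishes on $m_1\Gamma\cap M$. Shrink $m_1\Gamma$ by the factor $\frac13$, once towards a maximum of $g$ and once towards a minimum. The ranges of $g$ on the two copies are disjoint, so one copy contains no lattice point. This contradicts Theorem \ref{thm: flatness}.
\end{proof}

\subsection{Faces of the Fine interior}

\begin{thm}\label{thm: fine}
Let $P\subset M_\Rr$ be an $n$-dimensional lattice polytope, and let $v\in N$ satisfy $F^v(P)\neq\emptyset$. Then $F^v(P)\cap\frac1{m_1}M$ has the same affine hull as $F^v(P)$.
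\end{thm}

\begin{proof}
If $\dim F(P)=n$, then each facet of $F(P)$ has the form $F^y(P)$ with $y\in\Hh$. If $\dim F(P)<n$, then $F(P)$ itself has this form. So we may assume that $v\neq0$. After an integral translation of $P$, we may also assume that $\ord_P(v)=0$.

The slice $P'=\{u\in P\mid\pr uv=1\}$ contains $F^v(P)$, so it meets the interior of $P$. Hence the cone $\sigma$ dual to $\Rr_{\geq0}P'$ is $n$-dimensional and strictly convex, and contains $v$ in its interior. By Theorem \ref{thm: cone}, it suffices to show that $F^v(P)=\Gamma$.

Let $u\in\Gamma$ and $y\in N\setminus\{0\}$, and put $b=\ord_P(y)\in\ZZ$. Then $y-bv\in\sigma\cap N$. This vector is nonzero, because $\ord_P(bv)=0$ if $b>0$, and $\ord_P(bv)<b$ if $b<0$. Thus $\pr u{y-bv}\geq1$, that is, $\pr uy\geq b+1$. Hence $u\in F^v(P)$.

Conversely, let $u\in F^v(P)$ and $y\in\Yy$. Consider the convex function
$$g(t)=\min\{\pr py\mid p\in P,\ \pr pv=t\}.$$
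Since $P$ is a lattice polytope, $g(0)$ is an integer and $g$ is affine on $[0,1]$. Since $y\in\sigma$, we have $g(1)\geq0$. Put $k=\lfloor g(1)-g(0)\rfloor$. Then $g(t)-kt$ is nondecreasing, so $\ord_P(y-kv)=g(0)$. If $y\neq kv$, it follows that
$$\pr uy=k+\pr u{y-kv}\geq k+g(0)+1=\lfloor g(1)\rfloor+1\geq1.$$
If $y=kv$, then $\pr uy=k\geq1$. Hence $u\in\Gamma$.
\end{proof}

\section{Nondegenerate complete intersections}\label{sec: ci}

In this section, $Z\subset T$ is a nondegenerate complete intersection of dimension $d=n-c\geq1$, and $P$ and $\omega$ are as in Theorem \ref{thm: khovanskii}. We assume that $\dim P=n$.

\subsection{Monomial pluricanonical forms}

For $u\in\frac1mM$, put $s_{u,m}=x^{mu}\omega^{\otimes m}$. For a prime divisor $E$ over $\bar Z$, define $w_E\in N$ by $\pr a{w_E}=\ord_E(x^a)$ for $a\in M$. Let $A(E)\geq0$ be the log discrepancy of $E$ with respect to the simple normal crossing pair $(\bar Z,\sum D_y|_{\bar Z})$.

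\begin{lem}\label{lem: order}
We have
$$\ord_E(s_{u,m})=m\big(A(E)+\pr u{w_E}-\ord_P(w_E)-1\big).$$
If $u\in F(P)$, then $s_{u,m}$ is regular on every smooth projective model of $Z$.
\end{lem}

\begin{proof}
We have $w_E=\sum_y\ord_E(D_y)\,y$, and the rays that occur lie in one cone, on which $\ord_P$ is linear. So the formula follows from Theorem \ref{thm: khovanskii}. If $u\in F(P)$, the same theorem shows that $s_{u,m}$ is regular on $\bar Z$.
\end{proof}

Now let $V$ be any projective simplicial toric compactification of $T$. Let $Z_V$ be the normalization of the closure of $Z$ in $V$, with its morphism $\nu\colon Z_V\to V$. For rational $\lambda$, define the $\Qq$-Cartier divisor
$$L_\lambda=-\sum_y(\ord_P(y)+\lambda)D_y$$
on $V$. The closure of $Z$ need not be normal or a complete intersection, but one half of the adjunction formula survives.

\begin{lem}\label{lem: adjunction}
We have $\divi_{Z_V}(\omega)\leq\nu^*L_1$.
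\end{lem}

\begin{proof}
\noindent\textbf{Step 1}. We reduce to a statement on affine space.

Let $\tau$ be a maximal cone with primitive generators $y_1,\dots,y_n$. Define $u\in M_\Qq$ by $\pr u{y_j}=\ord_P(y_j)+1$, and choose $m>0$ with $mu\in M$. We must show that $\ord_E(s_{u,m})\leq0$ for every prime divisor $E$ of $Z_V$ over the chart $V_\tau$.

The sublattice $\sum\ZZ y_j$ defines a finite cover $\mathbb A^n\to V_\tau$ that is \'etale over $T$. Let $z_1,\dots,z_n$ be its coordinates. The functions $g_i=f_i\prod_jz_j^{-\ord_{P_i}(y_j)}$ are polynomials. Let $Y\subset\mathbb A^n$ be the closure of a component of the preimage of $Z$. Up to a constant, $s_{u,m}$ pulls back to the $m$-th power of the residue $\omega'$ of $dz_1\wedge\dots\wedge dz_n/(g_1\cdots g_c)$.

Let $E'$ be a prime divisor over $E$ on the normalization of $Y$, with ramification index $e'$. Then
$$m(\ord_{E'}(\omega')+1)=e'(\ord_E(s_{u,m})+m).$$
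So it suffices to prove that $\ord_{E'}(\omega')\leq0$.

\medskip

\noindent\textbf{Step 2}. We use the classical comparison between the Jacobian and the different (cf.\ \cite{LS81}).

After a general linear change of coordinates, $R=\Cc[Y]$ is a finite extension of $R_0=\Cc[z_1,\dots,z_d]$. Up to a constant,
$$\omega'=\frac{dz_1\wedge\dots\wedge dz_d}{\Delta},\qquad\Delta=\det\Big(\frac{\partial g_i}{\partial z_{d+j}}\Big)_{1\leq i,j\leq c}.$$
Let $e$ be the ramification index of $E'$ over $R_0$. The numerator has order $e-1$ along $E'$, so we must show that $\ord_{E'}(\Delta)\geq e-1$.

Regard $g_i$ as a polynomial over $R_0$ in the last $c$ variables, and write $g_i(z')-g_i(z'')=\sum_jb_{ij}(z'_j-z''_j)$. By Cramer's rule, $b=\det(b_{ij})\in R\otimes_{R_0}R$ annihilates the kernel of the multiplication map. Its image under that map is $\Delta$. Over the fraction fields, these two properties give $b=\sum_k\Delta a_k\otimes a_k^*$, where $(a_k)$ and $(a_k^*)$ are dual bases for the trace form.

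Localize $R_0$ and $R$ at the prime of $R_0$ below $E'$. The inverse different of the normalization of $R$ contains an element $h$ with $\ord_{E'}(h)=1-e$, and $\Tr(hR)\subset R_0$. Applying $r\otimes r'\mapsto r\Tr(hr')$ to $b$ gives $\Delta h\in R$. Hence $\ord_{E'}(\Delta)\geq e-1$.
\end{proof}

\subsection{Construction of a minimal model}

The construction in this subsection is modeled on the case of hypersurfaces \cite{Ish99,Bat23}.

\begin{lem}\label{lem: tight fan}
Let $\lambda>0$ be rational with $F_\lambda(P)\neq\emptyset$. Then $V$ can be chosen so that, for each maximal cone $\tau$, there is a rational point $u_\tau\in F_\lambda(P)$ with
$$\pr{u_\tau}y=\ord_P(y)+\lambda$$
for all primitive generators $y$ of $\tau$. In particular, for $l$ sufficiently divisible, $x^{lu_\tau}$ is a global section of $lL_\lambda$ that generates it on $V_\tau$.
\end{lem}

\begin{proof}
Relax the inequalities indexed by $\Hh$ to $\pr uy\geq\ord_P(y)+\lambda-\epsilon_y$. For general positive rational $\epsilon_y$, they define a simple $n$-dimensional polytope. Only finitely many normal fans can occur, so one of them occurs along a sequence with all $\epsilon_y\to0$. Let $V$ be its toric variety, and let the $u_\tau$ be the limits of the vertices.
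\end{proof}

\begin{prop}\label{prop: nonempty}
If every $P_i$ is $n$-dimensional and $\kappa(\bar Z)\geq0$, then $F(P)\neq\emptyset$.
\end{prop}

\begin{proof}
Suppose not. The largest $\lambda$ with $F_\lambda(P)\neq\emptyset$ is rational, and $0<\lambda<1$. Let $\Hh_0$ be the set of $y\in\Hh$ such that $\pr uy=\ord_P(y)+\lambda$ for all $u\in F_\lambda(P)$. Since $\lambda$ is maximal, linear programming duality gives a relation $\sum_{y\in\Hh_0}a_yy=0$ with $a_y\geq0$ not all zero. It follows that $\sum a_y(\ord_P(y)+\lambda)=0$.

Put $M_0=M\cap\Hh_0^\perp$, and let $r\geq1$ be the rank of $M/M_0$. Let $Q_i$ be the image of $P_i$ in $(M/M_0)_\Rr$. Then $\sum Q_i$ has no interior lattice point. Indeed, such a point $u$ would satisfy
$$0=\sum a_y\pr uy\geq\sum a_y(\ord_P(y)+1)>0.$$
Hence no partial sum of the $Q_i$ has an interior lattice point either. Write $\mathbf 1_I$ for the indicator vector of $I\subset\{1,\dots,c\}$. By Theorem \ref{thm: ehrhart}(1),
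\begin{equation}\label{eq: alternating}
\sum_I(-1)^{|I|}E(-\mathbf 1_I)=E(0)=1.
\end{equation}
This alternating sum kills every monomial that is not divisible by $k_1\cdots k_c$. So $r\geq c$.

We claim that the projection $\rho\colon Z\to\Spec\Cc[M_0]$ is generically finite. Take $V$ as in Lemma \ref{lem: tight fan}. If the claim fails, then a general point of $Z$ lies on a curve contracted by $\rho$. Let $G\subset Z_V$ be its closure. The ratios of the sections $x^{lu_\tau}$ are characters in $M_0$, so $\nu^*L_\lambda\cdot G=0$. The complete curve $G$ meets both the torus and its boundary. As $L_1=L_\lambda-(1-\lambda)\sum D_y$, we get $\nu^*L_1\cdot G<0$. On the other hand, $\kappa(\bar Z)\geq0$ and Lemma \ref{lem: adjunction} show that a multiple of $\nu^*L_1$ is linearly equivalent to an effective divisor. Since $G$ passes through a general point, this is a contradiction.

Thus $n-c\leq n-r$, and so $r=c$. By \eqref{eq: alternating}, the coefficient of $k_1\cdots k_c$ in $E$ is $1$. By Theorem \ref{thm: ehrhart}(2), $\rho$ is birational. So $Z$ is rational, which contradicts $\kappa(\bar Z)\geq0$.
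\end{proof}

\begin{prop}\label{prop: minimal model}
Assume that $F(P)\neq\emptyset$, and take $V$ as in Lemma \ref{lem: tight fan} with $\lambda=1$. Then $Z_V$ has canonical singularities. For $l$ sufficiently divisible, $lK_{Z_V}$ is Cartier and is generated by the forms $s_{u_\tau,l}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: order}, $s_{u_\tau,l}$ is regular on a resolution of $Z_V$. By Lemma \ref{lem: adjunction}, it vanishes along no prime divisor of $\nu^{-1}(V_\tau)$. So it generates $\mathcal O(lK_{Z_V})$ on this open set. As these local generators are regular on a resolution, $Z_V$ is canonical.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \cite{HM06,Tak06,Tsu06}, we can choose a multiple $m$ of $m_1(n)$ such that the $m$-canonical map of every smooth projective variety of general type of dimension less than $n$ is birational. Since $X$ is canonical, $H^0(X,mK_X)=H^0(\bar Z,mK_{\bar Z})$, so $|mK_X|$ is birational.

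By Proposition \ref{prop: nonempty}, $F(P)\neq\emptyset$. This is the only place where we use the dimensions of the individual $P_i$. Let $Z_V$ be as in Proposition \ref{prop: minimal model}. Both $X$ and $Z_V$ are canonical and have nef canonical divisors. By the negativity lemma, $K_X$ and $K_{Z_V}$ have the same pullback to a common resolution. Hence the forms $s_{u_\tau,l}$ also generate $lK_X$ for $l$ sufficiently divisible.

Let $E$ be a prime divisor on or over $X$ with log discrepancy $1$, and put $w=w_E$. Some $s_{u_\tau,l}$ generates $lK_X$ at the generic point of the center of $E$, so it has order $0$ along $E$. By Lemma \ref{lem: order},
$$A(E)+\pr{u_\tau}w-\ord_P(w)=1.$$
If $w=0$, this says that $A(E)=1$. If $w\neq0$, then $A(E)\geq0$ and $u_\tau\in F(P)$ force $A(E)=0$ and $u_\tau\in F^w(P)$. In both cases $F^w(P)\neq\emptyset$, and for all $k\geq1$ and $u\in F(P)\cap\frac1kM$,
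\begin{equation}\label{eq: criterion}
\ord_E(s_{u,k})=0\quad\text{if and only if}\quad u\in F^w(P).
\end{equation}
By Theorem \ref{thm: fine}, there is a point $u\in F^w(P)\cap\frac1mM$. The section $s_{u,m}\in H^0(X,mK_X)$ then has order $0$ along $E$.

Taking $E$ on $X$ proves (1). In general, $E$ has discrepancy $0$, so it does not occur in the pullback of the effective $\Qq$-Cartier divisor $\divi_X(s_{u,m})$. This divisor therefore does not contain the center of $E$, and $s_{u,m}$ trivializes $mK_X$ at the generic point of the center. This proves (3).

For (2), take $E=S$. The forms $s_{u_\tau,l}$ define a finite morphism from the canonical model. By \eqref{eq: criterion}, its composite with the map from $S$ is given by the functions $x^{l(u_\tau-u_{\tau'})}|_S$ with $u_\tau,u_{\tau'}\in F^w(P)$. By Theorem \ref{thm: fine}, a power of each of these functions is a Laurent monomial in the ratios $(s_{u,m}/s_{u',m})|_S$ with $u,u'\in F^w(P)\cap\frac1mM$. So the image of $S$ under $|mK_X|$ has dimension at least that of its image in the canonical model. The opposite inequality holds because the map factors through the canonical model.

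Finally, if $K_X^{d-1}\cdot S>0$, then $|mK_X|$ is generically finite on $S$. Since $K_X$ is nef, this gives $(mK_X)^{d-1}\cdot S\geq1$.
\end{proof}

\section{Examples}

We first construct a local toric model. We then globalize it with a double cover, as in \cite[Section 5]{LX22}.

\begin{proof}[Proof of Example-Theorem \ref{exthm: intro}]
Put $q=d-1$, $\epsilon=1-\frac1q$ and $b=6qm_0$, and choose a prime $r>b^2+b$.

\medskip

\noindent\textbf{Step 1}. We construct an $\epsilon$-klt toric singularity.

Let $\sigma=\Rr^d_{\geq0}$ and $N=\ZZ^d+\ZZ h+\ZZ g$, where
$$h=\tfrac1q(\underbrace{1,\dots,1}_{d-3},0,1,1),\qquad g=\tfrac1r(\underbrace{0,\dots,0}_{d-3},1,-1,b).$$
Write $|w|$ for the sum of the coordinates of $w$. Let $w\in\sigma\cap N$ be nonzero, with $w\equiv jh+ig$ modulo $\ZZ^d$.

If $q\nmid j$, then each of the first $d-3$ coordinates is at least $\frac1q$, and so is $w_{d-2}+w_{d-1}$. Moreover, $w_{d-1}$ and $w_d$ are not integers. Hence $|w|>\epsilon$. If $q\mid j$ and $r\nmid i$, then $w_{d-2}$ and $w_{d-1}$ are not integers, and their sum is a positive integer. In the remaining case $w\in\ZZ^d$. So $|w|\geq1$ in the last two cases.

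It follows that the standard basis vectors are primitive in $N$. The log discrepancy function of the affine toric variety $W_\sigma$ is therefore $|w|$, and $W_\sigma$ is $\epsilon$-klt.

\medskip

\noindent\textbf{Step 2}. We extract a divisor along which all local pluricanonical forms of small degree vanish to high order.

Let $J=[\frac1{3q},\frac2{3q}]$. As $i$ runs through the integers with $i/r\in J$, the numbers $ib/r$ increase in steps smaller than $\frac1{3q}$ and span an interval of length at least $1$. So for some such $i$, the fractional part $t$ of $\frac1q+\frac{ib}r$ lies in $J$. Put
$$v=\Big(\frac1q,\dots,\frac1q,\ \frac ir,\ \frac1q-\frac ir,\ t\Big)\in N.$$
The last three coordinates of $v$ lie in $J$, and $|v|=\epsilon+t<1$. The vector $v$ is primitive, because $v_{d-2}+v_{d-1}=\frac1q$.

Let $V_0\to W_\sigma$ be the star subdivision at $v$, with exceptional divisor $S$. As $|v|<1$, the divisor $K_{V_0}$ is relatively ample, and $V_0$ is $\epsilon$-klt.

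For $m\geq1$, the space $H^0(V_0,mK_{V_0})$ is spanned by characters $x^u$, where $u\in M\subset\ZZ^d$ has all coordinates at least $m$. Such a section vanishes to order $\pr uv-m$ along $S$. We have $u_{d-2}-u_{d-1}+bu_d\equiv0\pmod r$. If all three of these coordinates were at most $b$, the left side would lie strictly between $0$ and $r$. Hence one of them exceeds $b$, and
$$\pr uv>\frac b{3q}=2m_0.$$
So for $m\leq m_0$, every section vanishes along $S$ to order greater than $m_0$.

\medskip

\noindent\textbf{Step 3}. We globalize.

Start with the projective fan formed by all orthants. Repeatedly take star subdivisions at primitive vectors of log discrepancy at most $\epsilon$. These vectors lie outside $\sigma$. There are finitely many of them, and no log discrepancy decreases, so the process stops. It gives a projective $\epsilon$-klt toric variety $W\supset W_\sigma$. Let $\mu\colon V\to W$ be the star subdivision at $v$.

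Choose a very ample divisor $H$ on $W$ such that $K_V+\mu^*H$ is ample and has a nonzero section. Let $B\in|2H|$ be general, and let $\pi\colon X\to V$ be the double cover branched along $\mu^*B$. Then $K_X\sim\pi^*(K_V+\mu^*H)$, which gives (2). By Bertini's theorem, every divisor other than $\mu^*B$ has log discrepancy greater than $\epsilon$ with respect to $(V,\frac12\mu^*B)$. The ramification formula gives (1).

The double cover of $W$ is \'etale over the point $\mu(S)$, so the conclusion of Step 2 holds along both components of $\pi^{-1}(S)$. This gives (3). Finally, $X$ is birational to a hypersurface $z^2=f(x)$, where $f$ is general with a $d$-dimensional Newton polytope.
\end{proof}

\begin{rem}\label{rem: index}
Suppose that, for some $m$, the system $|mK_X|$ is nonempty and has no fixed part for every terminal projective $d$-fold $X$ with $K_X$ nef and big. Let $Y$ be any canonical $d$-fold, and let $E$ be a divisor over $Y$ with log discrepancy $1$. We show that $mK_Y$ is then Cartier at the generic point $\eta$ of the center of $E$.

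By \cite{BCHM10}, an affine neighborhood of $\eta$ has a projective compactification with canonical singularities. Its double cover $Y'$ branched along a general sufficiently ample divisor is canonical, is \'etale over $\eta$, and has ample canonical divisor. A divisor $E'$ above $E$ appears on a crepant terminal model $X\to Y'$. By assumption, some section of $mK_X$ does not vanish along $E'$. As in the proof of Theorem \ref{thm: main}(3), it trivializes $mK_{Y'}$ at a point over $\eta$. Hence $mK_Y$ is Cartier at $\eta$.
\end{rem}

\end{document}
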